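\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor={blue},urlcolor={black}]{hyperref}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\SA{\mathrm{SA}(2,\Z)}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{On the orbit problem for groups of integer matrices in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orientation preserving affine maps of $\Z^2$ form a subgroup $\SA$ of
$\SL(3,\Z)$. We represent reversible programs by finitely generated free
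subgroups of $\SA$. Three cones in the plane guarantee that the points of an
orbit on a coordinate axis are exactly those produced by the program. In this
way we obtain a finitely generated subgroup of $\SA$ with a non-recursive
orbit. Consequently, $\GL(3,\Z)$ has an orbit undecidable subgroup and there is
a $\Z^3$-by-free group with unsolvable conjugacy problem. This answers a
question of Bogopolski, Martino and Ventura, and the dimension three is the
least possible. We also show that the stabilizer problem is undecidable in
dimension three and that a product of two finitely generated subgroups of $\SA$
can be non-recursive.
\end{abstract}

\begin{keyword}
orbit problem \sep conjugacy problem \sep special affine group \sep invariant cone \sep reversible computation

\MSC 20F10 \sep 20H25 \sep 03D35
\end{keyword}

\end{frontmatter}

\section{Introduction}

Questions about an infinite group often turn into questions of linear algebra
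once the group acts on a lattice. The conjugacy problem gives a clear example.
Let a free group $F$ of finite rank act on $\Z^d$ through a group of matrices
$H$. Two elements of $\Z^d$ are conjugate in $\Z^d\rtimes F$ precisely when they
lie in the same orbit of $H$. Bogopolski, Martino and Ventura \cite{BMV} proved
that there is no other obstacle: $\Z^d\rtimes F$ has solvable conjugacy problem
if and only if an algorithm recognizes the pairs of vectors lying in the same
orbit. They showed that such an algorithm always exists for $d=2$, and they
found a counterexample for $d=4$. The case $d=3$ was left as a question. Their
counterexample comes from Mihailova's subgroup of a direct product of two
non-abelian free groups \cite{Mi}, and such a product does not embed into
$\SL(3,\Z)$, see \cite{KNP}. In this article we settle the case $d=3$ by
constructing a finitely generated subgroup of $\SL(3,\Z)$ with a non-recursive
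orbit.

Our starting point is an idea of Lep\v sov\'a, Pelantov\'a and Starosta
\cite{LPS}. They represent Sturmian morphisms by $(2\times2)$-matrices bordered
with a third row, and they use three invariant cones to tell the matrices which
come from a morphism from those which do not. We work with bordered matrices of
the same shape and let cones tell the products which come from a computation
from those which do not. In Sections~\ref{sec:machines} and~\ref{sec:functions}
we introduce switching machines and show that they compute all injective partial
recursive functions. The matrices and the cones are described in
Section~\ref{sec:cones}. In Section~\ref{sec:representation} we represent every
switching machine by a free group of affine maps of $\Z^2$, which leads to our
main result, Theorem~\ref{thm:main}. Section~\ref{sec:applications} contains the
answer to the question from \cite{BMV} and two further consequences, concerning
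products of subgroups and stabilizers of vectors.

\section{Preliminaries}

We write $\N=\{0,1,2,\ldots\}$. Vectors are rows and matrices act on them from
the right, so products are read from left to right. A matrix
\begin{equation}\label{eq:bordered}
R=\begin{pmatrix} M&0\\ e&1\end{pmatrix},\qquad
\text{where } M\in\GL(2,\Z) \text{ and } e\in\Z^2,
\end{equation}
maps $(v,1)$ to $(vM+e,1)$. We identify it with the affine map
$v\mapsto vR:=vM+e$ of $\Z^2$. The matrices \eqref{eq:bordered} with $\det M=1$
form the \emph{special affine group} $\SA\subset\SL(3,\Z)$.

If a group $H$ acts on a set, the \emph{orbit} of a point $v$ is
$vH=\{vR: R\in H\}$ and its \emph{stabilizer} is $\{R\in H: vR=v\}$. A subgroup
$H$ of $\GL(d,\Z)$ is \emph{orbit decidable} if there is an algorithm which,
given $u,v\in\Z^d$, decides whether $u\in vH$.

A \emph{labelled graph} is a finite oriented graph with an invertible matrix
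written on each edge. A path may use an edge in either direction. Its
\emph{label} is the product of the labels of its edges, where an edge used
against its orientation contributes the inverse. A path is \emph{reduced} if it
never retraces the edge it has just used. The reduced closed paths at a vertex
$o$ form a free group of finite rank, the \emph{fundamental group} of the graph
at $o$, and taking labels is a homomorphism on this group, see \cite{St}.

A \emph{counter machine} is a finite flowchart with one starting arrow and one
final arrow, operating on finitely many \emph{counters} with contents in $\N$.
Each box increments a counter, decrements a counter known to be positive, or
tests whether a counter is zero. Arrows are allowed to meet, and we may assume
that they meet two at a time. We use the following classical fact, see
\cite[Chapter 11]{Min}. For every partial recursive function $\psi$ on $\N$
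there is a counter machine with two distinguished counters $a$ and $c$ which,
started with $a=m$ and all other counters zero, stops if and only if $\psi(m)$
is defined, and then $c=\psi(m)$.

The inverse $\varphi^{-1}$ of an injective partial recursive function $\varphi$
is partial recursive, since the graph of $\varphi$ is recursively enumerable.
For $k\in\Z$, we denote by $\varphi^k$ the $k$-th iterate of $\varphi$. It is a
partial function, and $\varphi^0$ is the identity on $\N$.

\section{Switching machines}\label{sec:machines}

Every step made by an element of a group can be undone. We therefore use a model
of computation which is reversible by its very definition.

\begin{definition}\label{def:machine}
A \emph{switch} is given by a triple $(\alpha,\beta,\mu)$ of positive integers,
where $\alpha$ and $\beta$ are odd and $\mu$ is even. It has $\mu$ \emph{ports},
numbered by the residues modulo $\mu$. The even ports are \emph{inputs} and the
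odd ports are \emph{outputs}.

A \emph{switching machine} consists of finitely many switches and of
\emph{wires}. Each wire leads from an output to an input, and each port belongs
to at most one wire.
\end{definition}

A \emph{state} of the machine is a pair $(i,K)$, where $i$ is a port and $K$ is
an odd positive integer. The \emph{successor} of a state is defined by two
rules. If $i$ is an input of a switch $(\alpha,\beta,\mu)$ and $n$ is an odd
positive integer, then
\begin{equation}\label{eq:step}
(i,\alpha n)\ \longmapsto\ (i+n,\beta n),
\end{equation}
where $i+n$ is a port of the same switch. If a wire leads from $j$ to $i$, then
$(j,K)\mapsto(i,K)$. A state to which neither rule applies has no successor.

Both rules are injective, the first one ends at an output and the second one at
an input. Hence each state has at most one successor and at most one
predecessor. The \emph{trajectory} through a state consists of the state and of
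all its iterated successors and predecessors. The trajectory is \emph{periodic}
if the state recurs after a positive number of steps.

The \emph{mirror image} of a machine is obtained by replacing each switch
$(\alpha,\beta,\mu)$ with $(\beta,\alpha,\mu)$, renaming each port $i$ as $1-i$,
and reversing the wires. The renaming exchanges inputs with outputs.

\begin{claim}\label{cl:mirror}
The trajectories of the mirror image are the trajectories of the original
machine traversed backwards.
\end{claim}

\begin{proof}
This is clear for the wires. After the renaming, the reverse of \eqref{eq:step}
reads $(1-i-n,\beta n)\mapsto(1-i,\alpha n)$. This is the rule \eqref{eq:step}
for the switch $(\beta,\alpha,\mu)$.
\end{proof}

\section{Functions computed by switching machines}\label{sec:functions}

In this section we adapt three known devices to switching machines: Minsky's
encoding of counters by powers of primes \cite[Chapter 14]{Min}, the recording
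of history in a counter, used by Morita \cite{Mo} for reversible counter
machines, and Bennett's method of erasing the history \cite{Be}. We give the
proofs in full.

We assign to each counter $c$ its own odd prime $p_c$ and encode the contents of
all counters by the odd integer $K=\prod_c p_c^{\,c}$. A \emph{module} is a
switching machine in which some inputs without a wire are declared
\emph{entrances} and some outputs without a wire are declared \emph{exits}.
Modules are combined by wiring exits to entrances, and each occurrence of a
module in a construction stands for a new copy.

There are four basic modules for a counter $c$ with the prime $p=p_c$. The
\emph{increment} is the switch $(1,p,2)$ and the \emph{decrement} is the switch
$(p,1,2)$, both with the entrance $0$ and the exit $1$. The other two modules
consist of switches $s$ and $s'$ of the type $(1,1,2p)$, with a wire from the
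port $j$ of $s$ to the port $1-j$ of $s'$ for every odd residue $j\neq p$.
Observe that $c>0$ if and only if $K\equiv p \pmod{2p}$.
\begin{itemize}
\item The \emph{test} has the entrance $0$ of $s$. If $c>0$, the trajectory
arrives at the port $p$ of $s$, the \emph{positive exit}. If $c=0$, it passes
through the ports $K$ of $s$ and $1-K$ of $s'$ and arrives at the port $1$ of
$s'$, the \emph{zero exit}.
\item The \emph{join} has the \emph{zero entrance} $0$ of $s$, the
\emph{positive entrance} $1-p$ of $s'$, and the exit $1$ of $s'$. The exit is
reached from the zero entrance if $c=0$ and from the positive entrance if $c>0$.
\end{itemize}
Neither of them changes $K$. The exit reached in a basic module for $c$ does not
depend on the other counters, and these counters are left unchanged.

\begin{lemma}\label{lem:transfer}
Let $c,d_1,\ldots,d_k$ be distinct counters, $k\geq1$. There is a module
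$[c\to d_1,\ldots,d_k]$ with one entrance and one exit which, when entered with
$d_1=0$, adds the content of $c$ to each $d_i$ and sets $c$ to zero.
\end{lemma}

\begin{proof}
The entrance is the zero entrance of a join on $d_1$. The join is followed by a
test on $c$, whose zero exit is the exit of the module. The positive exit of the
test leads through a decrement of $c$ and increments of $d_1,\ldots,d_k$ to the
positive entrance of the join. On each return to the join we have $d_1>0$, so
the loop is repeated until $c=0$.
\end{proof}

The next module allows two arrows of a flowchart to meet without any condition
on the counters of the flowchart. It remembers which arrow was used.

\begin{lemma}\label{lem:merge}
Let $h$ and $t$ be distinct counters. There is a module with two entrances,
numbered $0$ and $1$, and one exit with the following property. If it is entered
through $\varepsilon\in\{0,1\}$ with $t=0$, then the exit is reached with $h$
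replaced by $2h+\varepsilon$ and with the other counters unchanged.
\end{lemma}

\begin{proof}
Take two joins $Y_0$ and $Y_1$ on $h$. The entrance $\varepsilon$ leads through
a copy of $[h\to t]$ to the zero entrance of $Y_\varepsilon$. The exit of $Y_1$
leads through an increment of $h$ to the positive entrance of $Y_0$. The exit of
$Y_0$ leads to a test on $t$, whose zero exit is the exit of the module. The
positive exit of this test leads through a decrement of $t$ and an increment of
$h$ to the positive entrance of $Y_1$.

Let $h_0$ be the initial content of $h$. At the first arrival at the test we
have $h=\varepsilon$ and $t=h_0$. Each round of the loop decreases $t$ by $1$
and increases $h$ by $2$, and in each round both joins are entered with $h>0$.
Thus the exit is reached with $t=0$ and $h=2h_0+\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $\psi$ be a partial recursive function and let $a$, $b$ be distinct
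counters. There is a module $B(\psi;a,b)$ with one entrance and one exit which,
when entered with $a=m$ and all other counters zero, reaches its exit if and
only if $\psi(m)$ is defined. At the exit, $a=m$, $b=\psi(m)$ and all other
counters are zero.
\end{lemma}

\begin{proof}
Take a counter machine which computes $\psi$ from $a$ into a counter $c$ and
does not use $b$. Let $h$ and $t$ be two new counters. Replace the boxes of the
flowchart by basic modules, and each meeting of two arrows by the module from
Lemma~\ref{lem:merge}. We obtain a module $A$ which imitates the counter machine
step by step. It reaches its exit if and only if $\psi(m)$ is defined, and then
$c=\psi(m)$ and $t=0$.

The module $B(\psi;a,b)$ consists of $A$, $[c\to t,b]$, $[t\to c]$ and the
mirror image of $A$, in this order. The two middle modules set $b=\psi(m)$ and
have no other effect. Since $A$ contains no basic module for $b$, the contents
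we have now are those produced by $A$ from $a=m$, $b=\psi(m)$ and all other
counters zero. By Claim~\ref{cl:mirror}, the mirror image of $A$ restores
precisely these contents.
\end{proof}

\begin{proposition}\label{prop:return}
Let $\varphi$ be an injective partial recursive function on $\N$. There are a
switching machine and an input $o$ such that for every $m\in\N$:
\begin{enumerate}
\item the states at the port $o$ on the trajectory through $(o,3^m)$ are exactly
the states $(o,3^{\varphi^k(m)})$, where $k\in\Z$ and $\varphi^k(m)$ is defined;
\item this trajectory is periodic if and only if $\varphi^k(m)=m$ for some
$k\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$ and $b$ be counters with $p_a=3$. Connect $B(\varphi;a,b)$, the mirror
image of $B(\varphi^{-1};b,a)$ and $[b\to a]$ in this order. Let $o$ be the
entrance of the first module, and add a wire from the exit of the last module to
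$o$. We record only the contents $(a,b)$, as the other counters are zero between
the modules.

If $\varphi(m)$ is defined, the three modules act by
\[
(m,0)\ \longmapsto\ (m,\varphi(m))\ \longmapsto\ (0,\varphi(m))\ \longmapsto\ (\varphi(m),0).
\]
The middle step holds because $B(\varphi^{-1};b,a)$ takes $(0,\varphi(m))$ to
$(m,\varphi(m))$. So the next state at $o$ after $(o,3^m)$ is
$(o,3^{\varphi(m)})$. If $\varphi(m)$ is undefined, the trajectory never leaves
the first module and never returns to $o$.

Now follow the trajectory backwards from $(o,3^m)$. If $m$ is in the range of
$\varphi$, the previous state at $o$ is $(o,3^{\varphi^{-1}(m)})$ by what we
have just shown. Otherwise, we pass backwards through $[b\to a]$ and obtain the
contents $(0,m)$. From then on, by Claim~\ref{cl:mirror}, we follow the
computation of $B(\varphi^{-1};b,a)$ on these contents, which never reaches its
exit. Hence there is no earlier state at $o$. Both items follow.
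\end{proof}

\section{Parabolic maps and three cones}\label{sec:cones}

Read as affine maps of row vectors, the four generating matrices in \cite{LPS}
are shears, two of them followed by a translation along the direction fixed by
the shear. We use a translation which is transversal to this direction. The
iterates of a point then lie on a parabola. The parabola leaves one coordinate
axis and meets the other one after a number of steps proportional to the
coordinate of the starting point.

Let $\alpha<\beta$ be odd positive integers. Put $\ell(v)=\beta x-\alpha y$ for
$v=(x,y)$ and define $P=P_{\alpha,\beta}$ by
\[
vP=v+4\alpha\beta\bigl(\ell(v)-\alpha\beta\bigr)(\alpha,\beta)+(-\alpha,\beta).
\]
In the form \eqref{eq:bordered},
\[
P_{\alpha,\beta}=\begin{pmatrix}
1+4\alpha^2\beta^2&4\alpha\beta^3&0\\
-4\alpha^3\beta&1-4\alpha^2\beta^2&0\\
-\alpha-4\alpha^3\beta^2&\beta-4\alpha^2\beta^3&1
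\end{pmatrix}\in\SA .
\]

\begin{claim}\label{cl:powers}
For every $n\in\Z$ and $v\in\Z^2$,
\begin{equation}\label{eq:powers}
vP^n=v+4\alpha\beta\, n\delta\,(\alpha,\beta)+n(-\alpha,\beta),
\qquad\text{where } \delta=\ell(v)-n\alpha\beta .
\end{equation}
\end{claim}

\begin{proof}
Denote the right side by $vT_n$. Since $\ell(\alpha,\beta)=0$ and
$\ell(-\alpha,\beta)=-2\alpha\beta$, we have $\ell(vT_n)=\ell(v)-2n\alpha\beta$.
The identity
\[
n\bigl(\ell(v)-n\alpha\beta\bigr)+n'\bigl(\ell(v)-2n\alpha\beta-n'\alpha\beta\bigr)
=(n+n')\bigl(\ell(v)-(n+n')\alpha\beta\bigr)
\]
gives $T_nT_{n'}=T_{n+n'}$ for all $n,n'\in\Z$. As $T_0$ is the identity and
$T_1=P$, we get $T_n=P^n$.
\end{proof}

We say that $P^n$ is \emph{exact} at $v$ if $\delta=0$ in \eqref{eq:powers}.
Note that at most one power of $P$ is exact at a given point. We restrict our
attention to the set
\[
\Omega=\{(x,y)\in\Z^2: x+y \text{ is odd}\},
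\]
which is invariant under $P^{\pm1}$ because $\beta-\alpha$ is even. The lines
$x=0$, $y=0$ and $x=y$ divide the plane into three open cones, each of them a
union of two opposite convex cones:
\[
\begin{split}
C_-&=\{(x,y): y\neq0,\ x/y<0\},\\
C_0&=\{(x,y): y\neq0,\ 0<x/y<1\},\\
C_+&=\{(x,y): y\neq0,\ x/y>1\}.
\end{split}
\]
The cones do not depend on $\alpha$ and $\beta$, and they are disjoint from both
coordinate axes.

\begin{lemma}\label{lem:dichotomy}
Let $v=(x,y)\in\Omega$ and let $n$ be a non-zero integer.
\begin{enumerate}
\item If $P^n$ is exact at $v$, then $n$ is odd and
$vP^n=\bigl(\tfrac{\alpha}{\beta}y,\tfrac{\beta}{\alpha}x\bigr)$. In particular,
$v\in C_+$ implies $vP^n\in C_0$, and $v\in C_-$ implies $vP^n\in C_-$.
\item If $P^n$ is not exact at $v$ and $v\notin C_0$, then $vP^n\in C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1: We have $\beta x-\alpha y=n\alpha\beta$. The left side is odd, as
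$\alpha$, $\beta$ and $x+y$ are odd. Hence $n$ is odd. By \eqref{eq:powers},
\[
vP^n=(x-n\alpha,\ y+n\beta)=\bigl(\tfrac{\alpha}{\beta}y,\tfrac{\beta}{\alpha}x\bigr).
\]
A non-zero ratio $z=x/y$ is thus replaced by $\alpha^2/(\beta^2z)$, and the
statement on the cones follows from $\alpha<\beta$.

Item 2: Let $\|\cdot\|$ denote the maximum norm. First we show that
$\|v\|\leq|\ell(v)|$. If $xy\leq0$, then $|\ell(v)|=\beta|x|+\alpha|y|\geq\|v\|$.
If $xy>0$, then $v\notin C_0$ gives $|x|\geq|y|$, and so
$|\ell(v)|\geq(\beta-\alpha)|x|\geq\|v\|$.

Both $n$ and $\delta$ are non-zero integers and $\ell(v)=\delta+n\alpha\beta$.
Therefore
\[
\|v+n(-\alpha,\beta)\|\leq|\delta|+|n|\alpha\beta+|n|\beta\leq3\alpha\beta\,|n\delta| .
\]
Together with \eqref{eq:powers}, this yields
\[
vP^n=4\alpha\beta\, n\delta\,(\alpha+\eta,\ \beta+\eta'),
\qquad\text{where } |\eta|,|\eta'|\leq\tfrac34 .
\]
Since $\alpha\geq1$ and $\beta-\alpha\geq2$, we have $0<\alpha+\eta<\beta+\eta'$.
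Hence $vP^n\in C_0$.
\end{proof}

\begin{example}
The map $P_{1,3}$ is $(x,y)\mapsto(37x-12y-37,\ 108x-35y-105)$. Its iterates
move the point $(3,0)$ as follows:
\[
(3,0)\mapsto(74,219)\mapsto(73,222)\mapsto(0,9)\mapsto(-145,-420)\mapsto\cdots
\]
The third power is exact at $(3,0)$. The other positive powers send the point
into $C_0$.
\end{example}

We also need two linear involutions of determinant $-1$, namely
\[
(x,y)U=(-x,y)\qquad\text{and}\qquad (x,y)V=(x-2y,-y).
\]

\begin{claim}\label{cl:involutions}
The maps $U$ and $V$ preserve $\Omega$. The map $U$ fixes every point $(0,y)$
and sends $C_0$ into $C_-$. The map $V$ fixes every point $(x,0)$ and sends
$C_-\cup C_0$ into $C_+$.
\end{claim}

\begin{proof}
Neither map changes the parity of $x+y$. The ratio $z=x/y$ is replaced by $-z$
under $U$ and by $2-z$ under $V$.
\end{proof}

\section{A representation of switching machines}\label{sec:representation}

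Fix a switching machine and an odd integer $Q\geq3$ which is larger than the
parameter $\alpha$ of each of its switches. The maps $P_{\alpha,\beta}$ require
$\alpha<\beta$. For this reason, a switch will be represented together with an
extra multiplication by $Q$, and the following wire will divide by $Q$ again.

\begin{definition}\label{def:graph}
The labelled graph $\Gamma$ of the machine consists of the following parts.
\begin{enumerate}
\item For each switch $(\alpha,\beta,\mu)$, an oriented cycle whose vertices are
the ports of the switch. Each edge $i\to i+1$ has the label $P_{\alpha,Q\beta}$.
\item For each wire $w$, an oriented cycle with two new vertices $0_w$ and
$1_w$. Both of its edges have the label $P_{1,Q}$.
\item For each wire $w$ leading from an output $j$ to an input $i$, an edge
between $j$ and $1_w$ with the label $U$, and an edge between $0_w$ and $i$ with
the label $V$. These edges are called \emph{links}.
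\end{enumerate}
\end{definition}

The orientation of a link is irrelevant, as its label is an involution. The
inputs and the vertices $0_w$ are called \emph{even}, and the other vertices are
called \emph{odd}. The two kinds alternate along each cycle. A link labelled $U$
joins two odd vertices and a link labelled $V$ joins two even vertices.

An \emph{arc} of a reduced path is a maximal non-empty subpath containing no
link. It runs around one cycle in one direction, so its label is $P^n$, where
$P$ is the label of the cycle and $n\neq0$. Each vertex lies on at most one
link. Consequently, arcs and links alternate along a reduced path.

If a point of $\Omega$ is placed at the beginning of a reduced path, we carry it
along the path by applying the labels one after another. It stays in $\Omega$.
An arc is called \emph{exact} if its label $P^n$ is exact at the point with
which the arc begins. By \eqref{eq:powers}, for a cycle labelled
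$P_{\alpha,\beta}$ and an odd $K>0$ we have:
\begin{equation}\label{eq:exact}
\begin{aligned}
&P^n\text{ is exact at }(K,0)\iff K=\alpha n, &&\text{and then }(K,0)P^n=(0,\beta n);\\
&P^{-n}\text{ is exact at }(0,K)\iff K=\beta n, &&\text{and then }(0,K)P^{-n}=(\alpha n,0).
\end{aligned}
\end{equation}

The next proposition says that a single arc which is not exact can never be
repaired, whatever the rest of the path is.

\begin{proposition}\label{prop:noreturn}
Let $K>0$ be odd and let the point $(K,0)$ be carried along a reduced path which
starts at an even vertex. If some arc of the path is not exact, then the final
point lies in $C_-\cup C_0\cup C_+$. In particular, it does not lie on a
coordinate axis.
\end{proposition}

\begin{proof}
As long as the arcs are exact, the point after each arc or link has the form
$(K',0)$ at an even vertex and $(0,K')$ at an odd vertex, with an odd $K'>0$.
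This follows from \eqref{eq:exact} and Claim~\ref{cl:involutions}. So the first
arc which is not exact begins with a point outside $C_0$. By Item 2 of
Lemma~\ref{lem:dichotomy}, it ends with a point in $C_0$.

We show by induction that from this moment on the point lies in the set given by
the following table.
\[
\begin{array}{l|cc}
 & \text{at an even vertex} & \text{at an odd vertex}\\ \hline
\text{after an arc} & C_-\cup C_0 & C_0\\
\text{after a link} & C_+ & C_-
\end{array}
\]
An arc is followed by a link. The link has the label $V$ at an even vertex and
$U$ at an odd vertex, so Claim~\ref{cl:involutions} takes us from the first row
to the second one.

A link is followed by an arc, which begins with a point outside $C_0$. If the
arc is not exact, it ends with a point in $C_0$ by Item 2 of
Lemma~\ref{lem:dichotomy}. This agrees with both entries of the first row. If
the arc is exact, then by Item 1 of the same lemma its exponent is odd, so its
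two ends have different parities. By that item again, it leads either from $C_+$
at an even vertex to $C_0$ at an odd vertex, or from $C_-$ at an odd vertex to
$C_-$ at an even vertex. This also agrees with the first row.
\end{proof}

Let $o$ be an input of the machine. We denote by $H$ the group of labels of all
closed paths of $\Gamma$ at $o$.

\begin{lemma}\label{lem:free}
The group $H$ is a finitely generated free subgroup of $\SA$. A non-empty
reduced closed path at $o$ has a label different from the identity.
\end{lemma}

\begin{proof}
Every link joins the cycle of a switch to the cycle of a wire. A closed path
therefore contains an even number of links, and its label has determinant $1$.

A non-empty reduced closed path at $o$ contains an arc. Carry $(K,0)$ along the
path. The first arc is preceded by at most one link, labelled $V$, so it begins
with the point $(K,0)$. By \eqref{eq:exact}, this arc is exact for at most one
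value of $K$. For any other odd $K>0$, Proposition~\ref{prop:noreturn} shows
that the label of the path moves $(K,0)$. Thus the fundamental group of $\Gamma$
at $o$ is mapped isomorphically onto $H$.
\end{proof}

\begin{proposition}\label{prop:orbits}
Let $K>0$ be odd and $K'\in\Z$.
\begin{enumerate}
\item The point $(K',0)$ belongs to the orbit $(K,0)H$ if and only if $(o,K')$
is a state on the trajectory through $(o,K)$.
\item The stabilizer of $(K,0)$ in $H$ is non-trivial if and only if the
trajectory through $(o,K)$ is periodic.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a reduced path which starts at an input $i$ with the point $(K,0)$ and
has only exact arcs. We describe it explicitly.

Assume first that it begins with an arc in the switch $(\alpha,\beta,\mu)$. By
\eqref{eq:exact}, the exponent $n$ satisfies $K=\alpha n$ and the arc ends at
the output $i+n$. The path can continue only if a wire $w$ leads from $i+n$ to
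some input $i'$. The following three pieces are then forced, and the point moves
as follows:
\begin{equation}\label{eq:block}
(\alpha n,0)\xrightarrow{\ P_{\alpha,Q\beta}^{\,n}\ }(0,Q\beta n)
\xrightarrow{\ U\ }(0,Q\beta n)
\xrightarrow{\ P_{1,Q}^{-\beta n}\ }(\beta n,0)
\xrightarrow{\ V\ }(\beta n,0).
\end{equation}
The visited vertices are $i$, $i+n$, $1_w$, $0_w$ and $i'$. This block
corresponds to the steps $(i,\alpha n)\mapsto(i+n,\beta n)\mapsto(i',\beta n)$
of the machine. If the path goes on, it does so by an arc, and the argument
repeats.

Assume now that the path begins with a link. Then a wire $w$ leads to $i$ from
an output $j$ of a switch $(\alpha,\beta,\mu)$. By \eqref{eq:exact}, the path
has to continue with the exponent $K$ from $0_w$ to $1_w$, and then along the
link to $j$, where the point is $(0,QK)$. The next arc has an exponent $-n$ with
$K=\beta n$, and it ends at the input $j-n$ with the point $(\alpha n,0)$. This
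is a block \eqref{eq:block} traversed backwards. If the path goes on, it does so
by a link, and the argument repeats.

In both cases, an arc or a link ends at an input only at the end of a block.
Hence a non-empty reduced closed path at $o$ with only exact arcs follows the
trajectory through $(o,K)$ for a positive number of steps, either always
forwards or always backwards, up to some state $(o,K')$. Its label maps $(K,0)$
to $(K',0)$. Conversely, every such part of the trajectory gives a non-empty
reduced closed path, composed of blocks \eqref{eq:block} or of their reverses,
whose label maps $(K,0)$ to $(K',0)$.

Every element of $H$ other than the identity is the label of a non-empty reduced
closed path at $o$. If it maps $(K,0)$ to $(K',0)$, then all arcs of this path
are exact by Proposition~\ref{prop:noreturn}. This proves Item 1. Item 2 follows
by taking $K'=K$ and using Lemma~\ref{lem:free}.
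\end{proof}

\begin{example}
Consider the single switch $(1,3,2)$ with a wire from its output to its input
$o$, and take $Q=3$. The graph $\Gamma$ has four vertices and six edges, and $H$
is freely generated by
\[
P_{1,9}^{\,2},\qquad VP_{1,3}^{\,2}V\qquad\text{and}\qquad P_{1,9}\,U\,P_{1,3}^{-1}\,V .
\]
The orbit of $(1,0)$ under this group meets the line $y=0$ exactly in the points
$(3^m,0)$ with $m\in\N$.
\end{example}

We can now state the main result. It follows by applying Lemma~\ref{lem:free}
and Proposition~\ref{prop:orbits} to the machine from
Proposition~\ref{prop:return}.

\begin{theorem}\label{thm:main}
Let $\varphi$ be an injective partial recursive function on $\N$. There is a
finitely generated free subgroup $H$ of $\SA$ such that for every $m\in\N$:
\begin{enumerate}
\item the orbit of $(3^m,0)$ meets the line $y=0$ exactly in the points
$(3^{\varphi^k(m)},0)$, where $k\in\Z$ and $\varphi^k(m)$ is defined;
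\item the stabilizer of $(3^m,0)$ in $H$ is non-trivial if and only if
$\varphi^k(m)=m$ for some $k\geq1$.
\end{enumerate}
\end{theorem}

\section{The representation and decision problems}\label{sec:applications}

In this section we apply Theorem~\ref{thm:main} to one particular function. Let
$W\subset\N$ be recursively enumerable and not recursive. Since $W$ is infinite,
there is a computable bijection $f:\Z\to W$. Put
\[
\varphi\bigl(2f(k)\bigr)=2f(k+1)\qquad\text{and}\qquad
\varphi\bigl(2f(k)+1\bigr)=2f(k)+1\qquad\text{for } k\in\Z,
\]
and leave $\varphi$ undefined elsewhere. The function $\varphi$ is injective and
partial recursive. From now on, $H$ denotes the group which
Theorem~\ref{thm:main} provides for this $\varphi$, and $v_0=(9^{f(0)},0)$. For
every $m\in\N$ we have
\begin{align}
(9^m,0)\in v_0H&\iff m\in W,\label{eq:orbit}\\
(3\cdot9^m,0)\text{ has a non-trivial stabilizer in }H&\iff m\in W.\label{eq:stab}
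\end{align}

\subsection{Orbit undecidable subgroups}

By \cite{BMV}, every finitely generated subgroup of $\GL(2,\Z)$ is orbit
decidable, while $\GL(4,\Z)$ has a finitely generated subgroup which is not.
For semigroups, undecidability has recently been proved already for $2\times2$
integer matrices, in the case of the mortality problem \cite{QSDL}. For groups,
the first result just quoted shows that the following theorem has no analogue in
a smaller dimension.

\begin{theorem}\label{thm:orbit}
The finitely generated free group $H\subset\SA\subset\SL(3,\Z)$ has a
non-recursive orbit in $\Z^2$ and a non-recursive orbit in $\Z^3$. In
particular, it is not orbit decidable.
\end{theorem}

\begin{proof}
The orbit $v_0H$ is not recursive by \eqref{eq:orbit}. The orbit of the vector
$(v_0,1)\in\Z^3$ is $\{(v,1): v\in v_0H\}$.
\end{proof}

\begin{remark}
The example in \cite{BMV} is orbit undecidable because membership in the group
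itself is undecidable. Our example is of a different kind. Membership in
finitely generated subgroups of $\SA$ is decidable, as follows from the work of
Delgado \cite{De}, see \cite{Do}. Thus we can decide whether a given matrix
belongs to $H$, but not whether some matrix of $H$ maps $v_0$ to a given point.
\end{remark}

\subsection{The conjugacy problem in $\Z^3$-by-free groups}

It is proved in \cite{BMV} that the conjugacy problem is solvable in every group
$\Z^d\rtimes F$ with $d\leq2$, where $F$ is a free group of finite rank, and
that it is unsolvable in some such group with $d=4$. We complete this
classification.

\begin{theorem}\label{thm:conjugacy}
There is a group $\Z^3\rtimes F$, with $F$ free of finite rank, in which no
algorithm decides whether a given element is conjugate to a certain fixed
element. Consequently, all groups $\Z^d\rtimes F$ have solvable conjugacy
problem if and only if $d\leq2$.
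\end{theorem}

\begin{proof}
Let $G=\Z^3\rtimes H$ be the group of matrices
\[
g(R,u)=\begin{pmatrix}R&0\\u&1\end{pmatrix}\in\SL(4,\Z),
\qquad\text{where } R\in H \text{ and } u\in\Z^3 .
\]
The group $H$ is free of finite rank, so $G$ has the required form. Direct
multiplication gives $g(R,u')^{-1}g(I,u)\,g(R,u')=g(I,uR)$. By \eqref{eq:orbit},
the element $g\bigl(I,(9^m,0,1)\bigr)$ is conjugate in $G$ to
$g\bigl(I,(v_0,1)\bigr)$ if and only if $m\in W$. A word in the generators of
$G$ representing the former element can be computed from $m$. This proves the
first statement.

For $d>3$ we take the direct product of $G$ with $\Z^{d-3}$. The case $d\leq2$
is the result of \cite{BMV} quoted above.
\end{proof}

\subsection{Products of two subgroups}

Besides subgroup membership, some other problems are known to be decidable in
$\SA$. Dong \cite{Do} showed that one can decide whether a finitely generated
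subsemigroup contains the identity and whether it is a group. In contrast,
membership becomes undecidable as soon as two subgroups are multiplied.

\begin{corollary}
There are finitely generated subgroups $S$ and $H$ of $\SA$ such that the set
$SH$ is not recursive.
\end{corollary}

\begin{proof}
Let $S$ be the stabilizer of $v_0$ in $\SA$. It is conjugate by a translation to
the stabilizer $\SL(2,\Z)$ of the origin, hence it is finitely generated. A
matrix $R\in\SA$ belongs to $SH$ if and only if $v_0R\in v_0H$. By
\eqref{eq:orbit}, the translation by $(9^m,0)-v_0$ belongs to $SH$ if and only
if $m\in W$.
\end{proof}

\subsection{The stabilizer problem}

The \emph{stabilizer problem} asks whether a given vector is fixed by some
element, other than the identity, of a given finitely generated group of
matrices. Breuillard and Kocharyan \cite{BK} proved that it is undecidable for
subgroups of $\GL(d,\Z)$ with $d\geq9$. See also Carvalho \cite{Ca}, who
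returned to this problem using an action of $\SL(2,\Z)\times\SL(2,\Z)$.

\begin{corollary}
The stabilizer problem is undecidable for the fixed subgroup $H$ of $\SL(3,\Z)$.
\end{corollary}

\begin{proof}
By \eqref{eq:stab}, the vector $(3\cdot9^m,0,1)$ has a non-trivial stabilizer in
$H$ if and only if $m\in W$.
\end{proof}

\section{Comments}

Our construction leaves two questions open.

\begin{itemize}
\item The rank of $H$ grows with the size of the switching machine, and we made
no attempt to keep it small. The groups $\Z^3\rtimes\Z$ have solvable conjugacy
problem by \cite{BMV}. What is the least rank of a free group $F$ for which some
$\Z^3\rtimes F$ has unsolvable conjugacy problem? In particular, are two
generators enough?

\item The proof of \eqref{eq:orbit} shows that every infinite recursively
enumerable set of powers of $9$ is the intersection of a line with an orbit of a
finitely generated subgroup of $\SA$. A switching machine can change the
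exponents of only finitely many primes, so our method gives only very sparse
sets. Which recursively enumerable subsets of $\Z$ arise as such intersections?
\end{itemize}

\end{document}
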